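# A direct proof of the fracture theorem for virtually nilpotent G-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ronan's main fracture theorem for virtually nilpotent $G$-spaces. It uses no localisation or completion functor and no earlier fracture theorem, even for nilpotent spaces. The two rows of the square have the same relative homology. We kill it in both rows at once by principal fibrations, which leaves the homotopy pullback unchanged. An elementary lemma on groups shows that finitely many steps suffice in each degree.

## 1. Introduction

### The theorem

An action on an abelian group is *nilpotent* if there is a finite invariant filtration with trivial action on the quotients. A group is *virtually nilpotent* if it has a nilpotent subgroup of finite index. A space $E$ is *virtually nilpotent* if it is connected, $\pi_1E$ is virtually nilpotent, and for each $j\ge2$ some finite-index subgroup of $\pi_1E$ acts nilpotently on $\pi_jE$. A $G$-space is virtually nilpotent if its fixed point space under each closed subgroup is.

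For a set of primes $T$, let $\mathbb Z_T=\mathbb Z[1/p:p\notin T]$. A space $E$ is *$T$-local* if it is local for $H_*(-;\mathbb Z_T)$ in Bousfield's sense [B]. This means that every map $L_0\to E$ extends over $L$ whenever $(L,L_0)$ is a CW pair with $H_*(L,L_0;\mathbb Z_T)=0$. The extension is unique up to homotopy rel $L_0$, by the same property for $(L\times I,\ L\times\partial I\cup L_0\times I)$. When $T$ contains all primes we say simply *local*. Every $T$-local space is local.

An *$R$-equivalence* is a map inducing an isomorphism on $H_*(-;R)$. An $\mathbb F_T$-equivalence is an $\mathbb F_p$-equivalence for every $p\in T$. A commutative square

$$
\begin{array}{ccc}
X&\xrightarrow{\ f\ }&Y\\
{\scriptstyle\phi}\big\downarrow&&\big\downarrow{\scriptstyle\psi}\\
A&\xrightarrow{\ g\ }&B
\end{array}
\tag{$*$}
$$

is a *homotopy fibre square* if the comparison map $X\to A\times^h_BY$ is a weak equivalence. For $G$-spaces this is required on all fixed point spaces.

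**Theorem A** (Ronan [R1, Theorem 1.1]). *Let $G$ be a compact Lie group and $(*)$ a commutative square of virtually nilpotent $G$-spaces. Suppose that for every closed subgroup $H$ there are sets of primes $T_H,S_H$ such that:*

1. *$X^H,Y^H$ are $T_H$-local and $A^H,B^H$ are $S_H$-local;*
2. *$f^H$ is an $\mathbb F_{T_H}$-equivalence and $g^H$ is an $\mathbb F_{S_H}$-equivalence;*
3. *$\phi^H,\psi^H$ are $\mathbb Q$-equivalences.*

*Then $(*)$ is a homotopy fibre square.*

### Previous proofs

The arithmetic square goes back to Sullivan [S] and Bousfield–Kan [BK]. Later treatments include those of May–Ponto [MP], Ronan [R2] and, in $\infty$-topoi, Mattis [M]. These treat nilpotent objects. The virtually nilpotent case is due to Dror, Dwyer and Kan [DDK, Theorems 4.1 and 4.4]. Ronan reworks their argument with homological localisations and deduces Theorem A by pasting arithmetic squares [R1, §§3.3–3.4].

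This is the only earlier route to Theorem A that I know. It starts from the theory of localisation and completion of nilpotent groups and spaces, and then does the following.

- It uses fibrewise localisation and a plus construction to analyse the localisations of nilpotent-by-finite spaces.
- It proves connectivity estimates and passes to Postnikov limits. This shows that the rationalisation of a virtually nilpotent space is nilpotent and that its completions are virtually nilpotent.
- It derives the arithmetic squares from relative Postnikov towers, with a separate surjectivity result on fundamental groups.

### What is new

We prove Theorem A in full without any of that theory. The core is the following statement, in which $X$ need not be assumed virtually nilpotent.

**Theorem B.** *Let $(*)$ be a commutative square of connected local spaces, with $Y,A,B$ virtually nilpotent. Suppose that $f,g$ are $\mathbb F_p$-equivalences for all primes $p$ and that $\phi,\psi$ are $\mathbb Q$-equivalences. Then $(*)$ is a homotopy fibre square.*

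The new idea is to build a tower directly from the common relative homology of the two rows, and to prove by Lemma 1 that it is finite in each degree. This replaces the construction and analysis of rationalisations and completions. In particular, we neither use nor reprove the separate theorem that these functors preserve virtual nilpotence. Connectedness of the homotopy pullback needs no separate argument.

The other ingredients have precedents. Killing homology by principal fibrations is the device behind the towers of Dror and Dwyer [DD]. Lemma 2 is a Whitehead theorem of the kind due to Dror [D] and Bousfield [B], proved here in the manner of Quillen's plus construction. Versions of Lemmas 3 and 4, and the passage to the fibre of a map to a rational Eilenberg–Mac Lane space, occur in [R1, §3.4], which follows [DDK]. All four lemmas are proved below.

### Standard tools

Homology is integral unless stated otherwise. Relative groups of a map are those of its mapping cylinder. A map is *$n$-connected* if its homotopy fibres are $(n-1)$-connected.

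We use CW approximation, Postnikov towers, obstruction theory, the Serre spectral sequence, and two textbook facts.

**(H) Relative Hurewicz theorem** [H, Theorem 4.37]. Let $(B,A)$ be an $(n-1)$-connected pair of connected spaces, with $n\ge2$. Then $H_i(B,A)=0$ for $i<n$, and the Hurewicz map identifies $H_n(B,A)$ with the largest abelian quotient of $\pi_n(B,A)$ on which $\pi_1A$ acts trivially.

**(E)** If $D$ is a $\mathbb Z[1/p]$-module and $j\ge1$, then $\widetilde H_*(K(D,j);\mathbb F_p)=0$.

For $j=1$, fact (E) holds because $D$ is a filtered colimit of finite sums of copies of $\mathbb Z[1/p]$ and cyclic groups of order prime to $p$. The path fibration gives the other cases by induction.

## 2. Three lemmas

**Lemma 1.** *Let $\Lambda$ be a subgroup of a virtually nilpotent group $\Gamma$. Put*
$$\Gamma_0=\Gamma,\qquad \Gamma_{k+1}=\Lambda\,[\Gamma_k,\Gamma_k].$$
*If all the abelian groups $\Gamma_k/\Gamma_{k+1}$ are divisible, then the sequence $(\Gamma_k)$ is eventually constant.*

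*Proof.* Choose a nilpotent normal subgroup $N$ of finite index $m$, and induct on its nilpotency class. If $N=1$, then $\Gamma$ is finite and the claim is clear.

Otherwise let $Z$ be the centre of $N$. It is an abelian normal subgroup of $\Gamma$, centralised by all $m$th powers. The inductive hypothesis applies to $\Lambda Z/Z\subset\Gamma/Z$, so $\Gamma_kZ$ is constant for $k\ge r$, say. Replacing $\Gamma$ by $\Gamma_r$ and $Z$ by $Z\cap\Gamma_r$, we may assume that
$$\Gamma=\Gamma_kZ\quad\text{for all }k.$$

Put $Z_k=Z\cap\Gamma_k$. Then $Z_k$ is normal in $\Gamma$, and
$$Z_k/Z_{k+1}\cong\Gamma_k/\Gamma_{k+1},\qquad [\Gamma,Z_k]=[\Gamma_k,Z_k]\subset Z_{k+1}.$$
So the abelian group $D=Z/Z_2$ is divisible, and each $\gamma\in\Gamma$ acts on it with $(\gamma-1)^2=0$. Hence $m(\gamma-1)=\gamma^m-1=0$ on $D$. Since $D=mD$, the action is trivial.

Thus $Z$ is central modulo $Z_2$. As $\Gamma=\Gamma_2Z$, it follows that $[\Gamma,\Gamma]\subset\Gamma_2$. So $\Gamma_1=\Gamma_2$, and the sequence is constant from there on. ∎

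**Lemma 2.** *A map $X\to Y$ of connected local spaces with $H_i(Y,X)=0$ for $i\le n$ is $n$-connected.*

*Proof.* The case $n=0$ is clear. For $n\ge1$, by induction we may take $(Y,X)$ to be a CW pair whose cells outside $X$ have dimension at least $n$. Let $Y^k$ be the union of $X$ and the cells of dimension at most $k$.

Since $H_n(Y,X)=0$, the cellular boundary $H_{n+1}(Y^{n+1},Y^n)\to H_n(Y^n,X)$ is onto. The Hurewicz homomorphism $\pi_{n+1}(Y^{n+1},Y^n)\to H_{n+1}(Y^{n+1},Y^n)$ is also onto, because its image contains the class of every cell. So for each $n$-cell $e$ outside $X$ we can choose a map $(D^{n+1},S^n)\to(Y,Y^n)$ whose boundary has class $[e]\in H_n(Y^n,X)$.

Attach $(n+1)$-cells to $Y^n$ along these boundaries. This gives a complex $W$ with $H_*(W,X)=0$, and a map $w:W\to Y$ extending the inclusion of $Y^n$.

As $X$ is local, there is a retraction $W\to X$. As $Y$ is local, $w$ is homotopic rel $X$ to the composite $W\to X\subset Y$. Hence the inclusion $Y^n\to Y$ deforms rel $X$ into $X$. By cellular approximation, $(Y,X)$ is $n$-connected. ∎

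**Lemma 3.** *Let $E$ be virtually nilpotent, and let $E'\to E$ be a connected regular covering whose deck group $V$ is a rational vector space. Then $V$ acts nilpotently on $H_q(E';C)$ for every $q$ and every abelian group $C$.*

*Proof.* Fix $q\ge1$ and put $\pi=\pi_1E$. Choose a nilpotent normal subgroup $N$ of finite index in $\pi$ that acts nilpotently on $\pi_2E,\dots,\pi_qE$. Put $\Phi=\pi/N$. Since $V$ has no proper subgroup of finite index, $N$ maps onto $V$. So $\pi\to\Phi\times V$ is onto. Let $J\subset N$ be its kernel.

Filter $J$ by its intersections with the lower central series of $N$. Filter $\pi_2E,\dots,\pi_qE$ by the powers of the augmentation ideal of $\mathbb Z[N]$. These filtrations are finite and $\pi$-invariant, and their quotients are $\Phi$-modules. They refine the Postnikov tower to a finite tower of fibrations
$$P_qE=E_t\to E_{t-1}\to\dots\to E_0=K(\Phi\times V,1),$$
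each with fibre $K(D,j)$ for some $\Phi$-module $D$ and some $j\ge1$.

For any $\Phi$-module $C$, the $(\Phi\times V)$-module $C[V]=C\otimes\mathbb Z[V]$ is a local coefficient system on every $E_s$. The central subgroup $V$ acts on this system by automorphisms. We claim that $V$ acts nilpotently on $H_a(E_s;C[V])$ for all $a$ and all $\Phi$-modules $C$.

For $s=0$ this group is $H_a(\Phi;C)$, with trivial action. For $s>0$, the Serre spectral sequence
$$H_a\bigl(E_{s-1};\,H_b(K(D,j);C)[V]\bigr)\ \Longrightarrow\ H_{a+b}(E_s;C[V])$$
is a spectral sequence of $V$-modules. Here $H_b(K(D,j);C)$ is a $\Phi$-module through the actions on $D$ and $C$, so the inductive hypothesis applies. Nilpotent modules are closed under subquotients and extensions, and the claim follows.

Finally, for constant $C$ we have $H_q(E';C)\cong H_q(E;C[V])\cong H_q(P_qE;C[V])$ as $V$-modules. ∎

## 3. Proof of Theorem B

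Call a square *admissible* if it satisfies the hypotheses of Theorem B. Base it at a point of $X$. Admissibility and the conclusion are invariant under weak equivalence of squares. Using functorial CW approximation and mapping cylinders, we may therefore assume at any stage that the rows are CW pairs.

In an admissible square, $H_*(Y,X)$ and $H_*(B,A)$ are rational vector spaces, since the corresponding groups with $\mathbb F_p$ coefficients vanish for all $p$. The vertical maps are $\mathbb Q$-equivalences, so the five lemma gives
$$H_*(Y,X)\xrightarrow{\ \cong\ }H_*(B,A).\tag{1}$$

### Step 1. Modifying the square

Let $n\ge1$ and suppose that the groups (1) vanish in degrees below $n$. Put $V=H_n(B,A)$ and $K=K(V,n)$. By the universal coefficient theorem there is a map
$$u:(B,A)\to(K,*)$$
inducing the identity of $V$ on $H_n$.

Let $B'$ and $Y'$ be the homotopy fibres of $u$ and $u\psi$. Constant paths give lifts of $f$ and $g$, and hence a commutative diagram

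$$
\begin{array}{ccccc}
X&\longrightarrow&Y'&\longrightarrow&Y\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
A&\longrightarrow&B'&\longrightarrow&B.
\end{array}
$$

Call the left square the *modification of $(*)$ in degree $n$*. The right square is a pullback along a fibration, so
$$A\times^h_{B'}Y'\longrightarrow A\times^h_BY\quad\text{is a weak equivalence under }X.\tag{2}$$

### Step 2. The modification is admissible

Let $E$ be $Y$ or $B$, and consider the fibre sequence $E'\to E\to K$.

*The space $E'$ is connected.* For $n\ge2$ this is clear. For $n=1$, the map $\pi_1E\to H_1E\to V$ is onto, by (1) and the connectedness of $X$ and $A$.

*It is virtually nilpotent.* For $j\ge1$, the exact sequence $\pi_{j+1}K\to\pi_jE'\to\pi_jE$ is $\pi_1E'$-equivariant, with trivial action on the first term. So $\pi_1E'$ is a central extension of a subgroup of $\pi_1E$. Moreover, if a subgroup of $\pi_1E$ acts nilpotently on $\pi_jE$, its preimage acts nilpotently on $\pi_jE'$.

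*It is local.* Given $L_0\to E'$ with $H_*(L,L_0)=0$, first extend the composite $L_0\to E$ over $L$. The only obstruction to lifting this extension rel $L_0$ lies in $H^n(L,L_0;V)=0$.

For the two remaining conditions, note that $\pi_1K$ acts nilpotently on each homology group of $E'$ with constant coefficients. This is Lemma 3 when $n=1$, and is automatic when $n\ge2$.

*The rows are $\mathbb F_p$-equivalences.* Let $M$ be a nilpotent $\mathbb F_p[\pi_1K]$-module. Then $H_a(K;M)=0$ for $a>0$, and $M\to H_0(K;M)$ is an isomorphism. This is (E) for trivial modules, and follows in general by induction on a filtration.

The Serre spectral sequence now shows that $E'\to E$ is an $\mathbb F_p$-equivalence. Since $f$ and $g$ are $\mathbb F_p$-equivalences, so are $X\to Y'$ and $A\to B'$.

*The map $Y'\to B'$ is a $\mathbb Q$-equivalence.* Suppose not, and let $M=H_b(B',Y';\mathbb Q)$ be the first nonzero relative group. The relative Serre spectral sequence over $K$ gives
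$$H_0(K;M)\cong H_b(B,Y;\mathbb Q)=0.$$
But $M$ is a nilpotent $\pi_1K$-module, by the exact sequence of the pair, and a nonzero nilpotent module has a nonzero trivial quotient. This is a contradiction.

### Step 3. Finitely many modifications kill the homology in degree $n$

We attach to the bottom row a group $\Gamma$ with a subgroup $\Lambda$:

$$
\begin{array}{lll}
n=1:&\Gamma=\pi_1B,&\Lambda=\operatorname{im}(\pi_1A\to\pi_1B);\\[2pt]
n\ge2:&\Gamma=\pi_n(B,A)\rtimes\pi_1A,&\Lambda=\pi_1A.
\end{array}
$$

The pair $(B,A)$ is $(n-1)$-connected by Lemma 2. In both cases the Hurewicz map induces an isomorphism
$$\Gamma/\Lambda[\Gamma,\Gamma]\cong H_n(B,A)=V.\tag{3}$$
For $n=1$ both sides are the cokernel of $H_1A\to H_1B$. For $n\ge2$ this restates (H).

*The group $\Gamma$ is virtually nilpotent.* For $n=1$ this is a hypothesis. For $n\ge2$, the boundary map gives a homomorphism
$$\Gamma\to\pi_{n-1}A\rtimes\pi_1A.$$
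The target is virtually nilpotent because $A$ is. (For $n=2$ it is isomorphic to $\pi_1A\times\pi_1A$, by $(x,y)\mapsto(xy,y)$.) The kernel is the image of $\pi_nB$, which is central in $\pi_n(B,A)$ even when $n=2$. So $\Gamma$ acts on the kernel through $\Gamma\to\pi_1A\to\pi_1B$ and the action on $\pi_nB$. Since $B$ is virtually nilpotent, some finite-index subgroup of $\Gamma$ both has nilpotent image and acts nilpotently on the kernel. That subgroup is nilpotent.

*The pair $(B',A)$ is again $(n-1)$-connected, and its group $\Gamma'$ is $\Lambda[\Gamma,\Gamma]$, with the same subgroup $\Lambda$.* For $n=1$, the space $B'$ is connected and $\pi_1B'=\ker(\Gamma\to V)$, so this follows from (3).

For $n\ge2$, let $F'$ and $F$ be the homotopy fibres of $A\to B'$ and $A\to B$. There is a fibre sequence
$$F'\to F\to\Omega K=K(V,n-1).$$
The space $F$ is $(n-2)$-connected. On $\pi_{n-1}$, the second map is the Hurewicz map $h:\pi_n(B,A)\to V$, which is onto. Hence $F'$ is $(n-2)$-connected, and the $\pi_1A$-equivariant map $\pi_n(B',A)\to\pi_n(B,A)$ is an isomorphism onto $\ker h$. So again $\Gamma'=\ker(\Gamma\to V)$, and (3) applies.

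In particular $H_i(B',A)=0$ for $i<n$, so the modification in degree $n$ can be repeated. This gives admissible squares with bottom rows $A\to B_k$, for $k\ge0$. Their groups satisfy
$$\Gamma_{k+1}=\Lambda[\Gamma_k,\Gamma_k],\qquad \Gamma_k/\Gamma_{k+1}\cong H_n(B_k,A).$$
These quotients are rational vector spaces. By Lemma 1, $H_n(B_k,A)=0$ for some $k$.

### Step 4. Conclusion

The groups (1) vanish in degree $0$. Fix $n\ge1$ and apply Step 3 in degrees $1,\dots,n$ in turn. After finitely many modifications we reach an admissible square, with rows $X\to\overline Y$ and $A\to\overline B$, for which the groups (1) vanish in degrees at most $n$. By Lemma 2, both rows are $n$-connected.

Put $P=A\times^h_{\overline B}\overline Y$. The projection $P\to\overline Y$ is $n$-connected, because it has the same homotopy fibres as $A\to\overline B$. The composite $X\to P\to\overline Y$ is also $n$-connected. So $P$ is connected and $\pi_iX\to\pi_iP$ is an isomorphism for $i<n$.

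By (2), the same holds for the original comparison map $X\to A\times^h_BY$. Since $n$ was arbitrary, that map is a weak equivalence. ∎

## 4. Proof of Theorem A

It remains to deal with the primes outside $T_H$ and $S_H$. Call a space, or a group, *$\mathbb F_p$-acyclic* if its reduced $\mathbb F_p$-homology vanishes.

**Lemma 4.** *A $T$-local virtually nilpotent space $E$ is $\mathbb F_p$-acyclic for every $p\notin T$.*

*Proof.* The degree $p$ map of $S^j$ is a $\mathbb Z_T$-equivalence, so $x\mapsto x^p$ is a bijection of $\pi_jE$ for every $j\ge1$. By (E) and the Postnikov tower, the universal cover of $E$ is $\mathbb F_p$-acyclic. It therefore suffices to show that $\pi=\pi_1E$ is $\mathbb F_p$-acyclic.

Let $N$ be a nilpotent normal subgroup of finite index in $\pi$. The $p$th power map of the finite group $\pi/N$ is onto, hence bijective. So $\pi/N$ has order prime to $p$, and every element of $N$ has a unique $p$th root in $N$.

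The centre $Z$ of $N$ also has unique $p$th roots: the root of a central element is fixed by conjugation, by uniqueness. So does $N/Z$: if $x^p=y^pz^p$ with $z\in Z$, then $x=yz$.

By (E), the spectral sequence of $Z\to N\to N/Z$, and induction on the nilpotency class, $N$ is $\mathbb F_p$-acyclic. So is $\pi/N$, and hence so is $\pi$. ∎

*Proof of Theorem A.* Fix a closed subgroup $H$. The four fixed point spaces are connected, local and virtually nilpotent.

The map $f^H$ is an $\mathbb F_p$-equivalence for $p\in T_H$ by hypothesis. It is one for $p\notin T_H$ because its source and target are $\mathbb F_p$-acyclic, by Lemma 4. In the same way, $g^H$ is an $\mathbb F_p$-equivalence for every $p$. By Theorem B,
$$X^H\longrightarrow A^H\times^h_{B^H}Y^H=(A\times^h_BY)^H$$
is a weak equivalence. This holds for every $H$, so $(*)$ is a homotopy fibre square. ∎
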